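\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\Lv}{\mathcal L}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Whiskers, expander cores and the spectral gap of reproducing and duplication graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the expansion of two growing random graphs in which a new vertex is joined to its parent and copies some of its parent's edges: Jordan's randomised reproducing graph and the duplication--divergence graph. Above an explicit threshold, which lies below the onset of densification, we find the exponent of the smallest conductance at every volume, and the exponents of the spectral gap and the mixing time. In the densifying regime almost all edges lie in an induced expander, and if leaves persist and multiply then the conductance profile has the V shape observed in large social networks. For the duplication graph with $N$ vertices and copying probability $1/\e\le p<0.567\ldots$, the mixing time is $N^{\max(1,2p)/(1+2p)+o(1)}$. For the reproducing graph, the spectral gap decays polynomially if $\alpha+\gamma<1$, and stays bounded away from zero with positive probability if $\alpha+\gamma>1$.
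\end{abstract}

\section{Introduction}

In this paper we find the bottlenecks of random graphs which grow by copying. These graphs are used to model social and biological networks because a local rule gives them both power law degrees and an increasing average degree. A third feature of real networks was found by Leskovec, Lang, Dasgupta and Mahoney \cite{LLDM}, who plotted the least conductance of a set against its size. This \emph{network community profile} first falls, because of ``whiskers'' attached by a single edge, and then rises gradually, because large sets have to cut an expander-like core. They reported that the standard models they examined do not have this shape, and reproduced it by simulating their Forest Fire model.

We will prove that copying produces this shape, and will compute the exponents of both of its sides. The same argument gives the spectral gap and the mixing time. We treat two models.

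\begin{description}
\item[The reproducing graph] of Jordan \cite{J}, with his parameter $\beta$ equal to $1$, so that it is connected. Fix $0<\gamma<1$, $0\le\alpha<1$ and a finite connected graph $G_0$ with at least one edge. Each vertex $u$ of $G_n$ continues as $u1$ in $G_{n+1}$ and has a child $u0$ joined to $u1$. Each edge $uv$ continues as $\{u1,v1\}$, and independently gives $\{u0,v1\}$, $\{u1,v0\}$ and $\{u0,v0\}$ with probabilities $\gamma$, $\gamma$ and $\alpha$.
\item[The duplication graph,] or uniform duplication--divergence graph \cite{LKBR,DMMT}. Fix $0<p<1$ and start from one vertex. Each vertex gives birth at rate $1$. A child is joined to its parent, and independently to each neighbour of its parent with probability $p$. We write $G_t$ for the graph at time $t$. Its jump chain is the usual model with uniformly chosen parents.
\end{description}

The reproducing graph randomises the models of Southwell and Cannings \cite{SC} and the Iterated Local Transitivity model of Bonato et al.\ \cite{ILT}. Let $\lambda_1$ be the smallest positive eigenvalue of the normalised Laplacian. Theorem 4 of \cite{J} states that $\lambda_1(G_n)\to0$ if $2\gamma+\alpha\le1$ and that $\limsup\lambda_1(G_n)<1$ otherwise, leaving open whether the densifying graphs are expanders. For the duplication graph, densification for $p>1/2$ was found in \cite{LKBR}, and Dey, Maitra, Manthripragada and Terlov \cite{DMMT} recently proved a power law for the degrees and a local limit when $p\e^p<1$. We know of no earlier determination of the order of $\lambda_1$ in either model. Expander cores with decorations of logarithmic size occur in sparse graphs with independent edges \cite{BKW,LLDM}, and a polynomially small gap is known for random hyperbolic graphs \cite{KM}.

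For a set of vertices $S$, let $\vol S$ be its total degree, $\partial S$ the set of edges leaving it, and $\Phi(S)=|\partial S|/\vol S$ its conductance. Let $\V_t$ be the volume of $G_t$. The Cheeger constant is the minimum of $\Phi(S)$ over non-empty $S$ with $\vol S\le\V_t/2$. Let $t_{\rm mix}$ be the total variation mixing time of the lazy simple random walk. The following constants refer to one unit of time.
\[
\begin{array}{l|c|c}
&\text{reproducing}&\text{duplication}\\ \hline
\nu\ \text{(growth factor of vertices)}&2&\e\\
m\ \text{(growth factor of copies of an edge)}&1+2\gamma+\alpha&\e^{2p}\\
q\ \text{(probability that an edge is not copied)}&(1-\gamma)^2(1-\alpha)&\e^{-2p}
\end{array}
\]
With $M=\max(\nu,m)$ we will see that $\V_t=M^{t+o(t)}$. Let $\ell_s$ be the expected number of leaves among the descendants of a leaf after time $s$. Since $\ell_{s+t}\ge\ell_s\ell_t$, we can define
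\[
\kappa=\max\Big(1,\lim_{s\to\infty}\ell_s^{1/s}\Big),\qquad
\rho=\frac{\log\kappa}{\log(1/q)},\qquad \mu=\frac{\log m}{\log M},
\]
\[
\varphi(x)=x-\mu\big((1+\rho)x-\rho\big)_+,\qquad
\theta=\max_{0\le x\le1}\varphi(x)=\max\Big(\frac{\rho}{1+\rho},\,1-\mu\Big).
\]
Let $\Lv$ be the event that $G_n$ has a leaf for infinitely many integers $n$. For the reproducing graph put
\[
\chi=(1+\gamma)\log(1+\gamma)+(\alpha+\gamma)\log(\alpha+\gamma).
\]

\begin{thm}\label{profile}
Consider the reproducing graph with $\chi>0$, or the duplication graph with $p\ge1/\e$. Almost surely the following hold as $t\to\infty$.
\begin{description}
\item[(a)] Uniformly over sets $S$ with $\vol S=\V_t^x\le\V_t/2$, we have $\Phi(S)\ge\V_t^{-\varphi(x)-o(1)}$. Also $\lambda_1(G_t)\ge\V_t^{-\theta-o(1)}$.
\item[(b)] If $\kappa>1$ and $\Lv$ occurs, then for each $x\in[0,1]$ there are connected sets $S_t$ with $\vol S_t=\V_t^{x+o(1)}\le\V_t/2$ and $\Phi(S_t)=\V_t^{-\varphi(x)+o(1)}$. For $x<\rho/(1+\rho)$ they can be chosen with $|\partial S_t|=1$.
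\item[(c)] If $\kappa=1$ or $\Lv$ occurs, then $\lambda_1(G_t)$, the Cheeger constant and $1/t_{\rm mix}$ are all $\V_t^{-\theta+o(1)}$.
\end{description}
\end{thm}

By convexity $\chi>m-2$, so in both models the theorem covers the whole densifying regime $m>\nu$. There $\varphi(x)=\min(x,\rho(1-x))$, which is the V shape. Unlike \cite{LLDM} we measure sets by volume, and our turning point grows with the graph, while in their data it stays near $100$ vertices.

The next result shows that the hypotheses of (b) hold, and that the exponents are explicit, throughout the power law regimes of \cite{J} and \cite{DMMT}.

\begin{thm}\label{leaves}
\begin{description}
\item[(a)] For the reproducing graph with $\alpha+\gamma<1$ we have $\kappa>1$ and $\pr(\Lv)=1$. If $(1+\gamma)(\alpha+\gamma)\le1$ then $\kappa=2$.
\item[(b)] For the duplication graph with $p\e^p<1$ we have $\kappa=\e$ and $\pr(\Lv)=1$.
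\end{description}
\end{thm}

In particular, for $1/\e\le p<0.567\ldots$ the duplication graph with $N$ vertices almost surely satisfies
\[
\lambda_1=N^{-\frac{\max(1,2p)}{1+2p}+o(1)},\qquad t_{\rm mix}=N^{\frac{\max(1,2p)}{1+2p}+o(1)}.
\]
Within this range the walk mixes fastest at the densification threshold $p=1/2$.

For the bulk of a densifying graph the $o(1)$ terms can be removed.

\begin{thm}\label{core}
Consider the reproducing graph with $2\gamma+\alpha>1$, or the duplication graph with $p>1/2$. Almost surely, for every $\eta>0$ there is a random $c>0$ such that, for all large $t$, some induced subgraph of $G_t$ contains a proportion at least $1-\eta$ of the edges and has Cheeger constant at least $c$.
\end{thm}

Our last theorem shows that the whole reproducing graph can be an expander, and that the threshold $\chi=0$ cannot be lowered.

\begin{thm}\label{further}
Consider the reproducing graph.
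\begin{description}
\item[(a)] If $\alpha+\gamma>1$ then $\pr(\Lv)<1$, and almost surely $\inf_n\lambda_1(G_n)>0$ if and only if $\Lv$ fails.
\item[(b)] If $\chi<0$ then Theorem \ref{profile}(a) is false. More precisely, for some $m_0<m$ there are almost surely cuts of $G_n$ with $O(m_0^n)$ edges, both sides of which have volume of order $\V_n$.
\end{description}
\end{thm}

Thus the limit superior in Theorem 4(b) of \cite{J} is almost surely zero if $\alpha+\gamma<1$, and is positive with positive probability if $\alpha+\gamma>1$. We do not find the exponents for $\chi\le0$ or $p<1/\e$, and we have no closed form for $\kappa$ beyond Theorem \ref{leaves}.

The main work is in the lower bounds. A comparison of successive generations would lose a constant factor at each step, and so would change the exponents. Instead we show that, with positive probability, the copies of a single edge behave like their expectation at all later times. This compares the graph with a weighted genealogical tree in one step, by way of medians. Decomposition by medians is familiar in harmonic analysis \cite{Ler}, and $\chi>0$ is an entropy condition of the kind introduced by Kahane and Peyri\`ere \cite{KP}. Other borrowed tools are credited where they are used.

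\section{Pictures}

The pictures show the limiting profile $-\varphi$ for the duplication graph, with logarithmic scales for volume and conductance. The first has $p=0.4$, where the graph is sparse, and the second has $p=0.55$, where it densifies. In both the minimum is at $x=1/(1+2p)$, and corresponds to the largest whiskers.

\begin{center}
\begin{tikzpicture}[scale=4]
\draw[->](0,0)--(1.1,0)node[right]{$x$};
\draw(0,0)node[left]{$0$}--(0,-0.6)node[left]{$-0.6$};
\draw[dotted](1,0)node[above]{$1$}--(1,-0.6);
\draw[thick](0,0)--(0.556,-0.556)--(1,-0.2);
\end{tikzpicture}\quad
\begin{tikzpicture}[scale=4]
\draw[->](0,0)--(1.1,0)node[right]{$x$};
\draw(0,0)node[left]{$0$}--(0,-0.6)node[left]{$-0.6$};
\draw[dotted](1,0)node[above]{$1$}--(1,-0.6);
\draw[thick](0,0)--(0.476,-0.476)--(1,0);
\end{tikzpicture}
\end{center}

\section{Proofs of Theorems}

Let $\F_t$ be the history up to time $t$. A \emph{site} is a vertex together with a time at which it exists, and its degree is taken at that time. Its \emph{descendants} at a later time are the vertex itself, the children it has had in the meantime, their children, and so on. The \emph{depth} of a descendant is the number of parent--child steps leading to it. A \emph{link} is the edge between a newborn child and its parent. The \emph{family} of an edge $uv$ consists of the edges between descendants of $u$ and descendants of $v$. Let $Z_{uv}(s)$ be its size after time $s$, and $Z^*_{uv}=\sup_s m^{-s}Z_{uv}(s)$.

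For the reproducing graph write
\[
r_1=1+\gamma,\quad r_0=\alpha+\gamma,\quad \psi(s)=r_0^s+r_1^s,\quad\zeta=(1-\alpha)(1-\gamma).
\]
If $\deg w=d$, then $\deg(wa)$ has mean $1+r_ad$, and $w0$ is a leaf with probability $\zeta^d$.

We construct the duplication graph from its \emph{genealogy}, a Yule tree, and one independent coin for each pair of vertices. The coin decides whether the younger vertex copies an edge to the older one, should its parent have such an edge. Given the genealogy, descendants of depths $j$ and $j'$ of two adjacent sites are adjacent exactly when $j+j'$ specified coins succeed; compare \cite{DMMT}. The families of different edges of $G_t$ use different coins.

Fix a small $\eps>0$. We write $A\lesssim B$ if $A\le\e^{O(\eps n)}B$ for all large $n$, where the implied constant depends only on the parameters of the model. Other constants $c,C$ may also depend on $\eps$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $o(\e^{-Cn})$ for every $C$. Our union bounds are over collections of at most exponential expected size. So w.o.p.\ statements almost surely hold simultaneously for all large $n$.

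We begin with three lemmas, the first of which controls the number of edges.

\begin{lem}\label{growth}
\begin{description}
\item[(a)] $Z^*_{uv}$ has all moments, and in the reproducing graph it has an exponential moment.
\item[(b)] Almost surely, for large $n$, the following hold for all integers $i,s\ge0$ with $i+s\le n$ and all sites $w$ and edges $uv$ at time $i$. At time $i+s$ the site $w$ has at most $n^2\nu^s$ descendants, of volume at most $\e^{o(n)}(1+\deg w)M^s$. We have $Z^*_{uv}\le\e^{o(n)}$. In the duplication graph, no vertex meets more than $n^2\e^{ps}$ edges of the family of $uv$ at time $i+s$.
\item[(c)] For $s\ge1$, the descendants of a site after time $s$ span at least $cM^s$ edges with probability at least $c$. Almost surely $\V_t=M^{t+o(t)}$.
\end{description}
\end{lem}

\begin{proof}
In both models $m^{-s}Z(s)$ is a martingale, so by Doob's inequality it suffices in (a) to bound moments uniformly in $s$. In the reproducing graph $Z$ is a supercritical Galton--Watson process with bounded offspring, and for these $\sup_s\E\exp(cm^{-s}Z(s))<\infty$ \cite{Ath}.

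In the duplication graph, condition on the genealogy of $u$. The number of family edges at a given descendant of $u$ is then dominated by a Yule process of rate $p$, which is geometric with mean $\e^{ps}$. So the largest degree $\Delta$ in the family satisfies $\|\Delta\|_k\le C_k\e^{(p+1/k)s}$. Since $\Delta\le Z$,
\[
\frac{\mathrm d}{\mathrm ds}\E Z^k\le2pk\,\E\big[Z(Z+\Delta)^{k-1}\big]\le2pk\,\E Z^k+C_k\E\big[Z^{k-1}\Delta\big].
\]
By H\"older's inequality the derivative of $\|m^{-s}Z\|_k$ is at most $C_k\e^{(1/k-p)s}$, which is integrable for $k>1/p$.

In (b), the bounds containing $n^2$ follow from geometric tails. The bound on $Z^*$ follows from (a), and holds also for all links born by time $n$. Every edge meeting a descendant of $w$ is in the family of an edge at $w$ or of a link between descendants of $w$. So the volume is at most $\e^{o(n)}(m^s\deg w+\sum_{l\le s}\nu^lm^{s-l})$.

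For (c), the descendants span a connected graph, which deals with $M=\nu$. For $M=m$ apply the Paley--Zygmund inequality to the family of the first link. Using this for $n^2$ different sites at time $\lceil\sqrt n\rceil$ gives the lower bound on $\V_n$, and (b) gives the upper bound.
\end{proof}

\begin{lem}\label{low}
Let $i\le n$. In the reproducing graph, the expected number of vertices of $G_i$ of degree at most $n^2$ is $\lesssim\kappa^i$. In the duplication graph the same holds for vertices of degree $\lesssim1$.
\end{lem}

\begin{proof}
Supermultiplicativity gives $\ell_s\le\kappa^s$. A leaf can have a descendant of any given degree $d\ge1$, and a vertex of degree $d$ can have a leaf as a descendant. Hence the expected number of vertices of degree $d$ in $G_i$ is at most $C_d\kappa^i$. (For the duplication graph, condition on the first birth.)

Suppose $r_0<1$. Appending $O(\log n)$ zeros to a vertex of degree at most $n^2$ makes its expected degree bounded. By Jensen's inequality one more zero gives a leaf with probability at least $c$. So the required expectation is at most $C\kappa^{i+O(\log n)}$.

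Suppose $r_0\ge1$. Chernoff's bound, or Lemma 7 of \cite{J}, shows that for $s>0$
\begin{equation}\label{neg}
\E\big[\deg(w0)^{-s}+\deg(w1)^{-s}\mid\deg w=d\big]=(\psi(-s)+o(1))d^{-s}\quad\text{as }d\to\infty.
\end{equation}
Choose $s$ with $\psi(-s)<1+\eps$, and let $\Theta_i=\sum_{w\in G_i}\deg(w)^{-s}$. Then $\E\Theta_{i+1}\le(1+\eps)\E\Theta_i+C\kappa^i$, and the number we want is at most $n^{2s}\Theta_i$.

In the duplication graph choose $\delta\in(0,1)$ with $p\e^{p\delta}<1$. From a vertex of degree $\lesssim1$, follow the line which moves to the child at every birth. Given that each waiting time is at most $\delta$, an expected degree $d$ becomes at most $1+p\e^{p\delta}d$ at each step. So it is bounded after $j=O(\eps n)$ steps. A leaf gains edges at rate less than $2$. Hence with probability at least $c(1-\e^{-\delta})^{j+1}\e^{-2(j+1)}\gtrsim1$ the vertex has a leaf as a descendant at time $i+j+1$, and we conclude as before.
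\end{proof}

The third lemma concerns the family of a single edge. Let $K$ be a symmetric primitive matrix with entries in $[0,1]$, indexed by a finite set $\Sigma$ with $|\Sigma|\ge2$. Write $r_a$ for its row sums, and put $|K|=\sum_ar_a$, $P=K/|K|$ and $\pi_a=r_a/|K|$. Let $\Gamma>0$ be the absolute spectral gap of the reversible chain $(K_{ab}/r_a)$, and $\eps_0=\Gamma\pi_{\min}^2/64$.

A \emph{$K$-cascade} is a finite or infinite sequence of matrices $F_k$ on $\Sigma^k\times\Sigma^k$ with
\[
F_0=1,\qquad F_{k+1}(xa,yb)=F_k(x,y)\,\xi_{xy}(a,b).
\]
Here the $\xi_{xy}$ are independent zero--one matrices of mean $K$, whose entries are increasing functions of independent coins. Let $\|B\|=\max_{I,J}|\sum_{x\in I,y\in J}B(x,y)|$ be the cut norm. It bounds $|f^{\mathsf T}Bf'|$ whenever $f$ and $f'$ take values in $[0,1]$, and $\|B\otimes P\|\le\|B\|$. Call the cascade \emph{good} if for each $k$ there is a matrix $W_k$ with
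\[
0\le W_k\le|K|^{-k}F_k\ \text{ entrywise},\qquad\|W_k-P^{\otimes k}\|\le\eps_0.
\]
This is an increasing event.

\begin{lem}\label{cascade}
Suppose $\sum_ar_a\log r_a>0$.
\begin{description}
\item[(a)] A $K$-cascade is good with probability at least $p_*=p_*(K)>0$.
\item[(b)] Suppose it is good, and let $f,f'$ be real functions on $\Sigma^k$. Let each of $g,g'$ be a median of $f$ or of $f'$, either under $\pi^{\otimes k}$ or under $\pi^{\otimes k}$ conditioned on a first letter. Then
\[
\eps_0|K|^k(g-g')^2\le\sum_{x,y}F_k(x,y)\big(f(x)-f'(y)\big)^2.
\]
\end{description}
\end{lem}

\begin{proof}
We use the following bound of Gittens and Tropp \cite{GT}. If $B$ has independent centred entries with $|B(x,y)|\le b(x,y)$, then
\begin{equation}\label{gt}
\E\|B\|\le C\sum_x|b(x,\cdot)|_2+C\sum_y|b(\cdot,y)|_2.
\end{equation}
(Symmetrisation and contraction reduce this to Gaussian entries with standard deviations $b(x,y)$. The Sudakov--Fernique inequality then applies, because $(st-s't')^2\le(s-s')^2+(t-t')^2$ for $s,t,s',t'\in\{0,1\}$.)

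Fix $k_0$. Put $W_k=P^{\otimes k}$ for $k\le k_0$, and
\[
W_{k+1}(xa,yb)=|K|^{-1}W_k(x,y)\xi_{xy}(a,b)\qquad(k\ge k_0).
\]
Let $A$ be the event that $F_k=1$ on the support of $P^{\otimes k}$ for all $k\le k_0$. By Harris's inequality $\pr(A)\ge c(K,k_0)$. This event is independent of $(W_k)$, and on it $W_k\le|K|^{-k}F_k$ for all $k$. Also $\|W_k-P^{\otimes k}\|\le\sum_{j\ge0}\Delta_j$, where $\Delta_j=\|W_{k_0+j+1}-W_{k_0+j}\otimes P\|$.

Split the last matrix into $|\Sigma|^2$ parts according to the final letters. Given $W_{k_0+j}$, each part has independent centred entries, so \eqref{gt} applies with $b=W_{k_0+j}/|K|$. For $x\in\Sigma^{k_0}$ and $x'\in\Sigma^j$,
\[
|W_{k_0+j}(xx',\cdot)|_2=|K|^{-j}\Big(\sum_{y\in\Sigma^{k_0}}P^{\otimes k_0}(x,y)^2d_y\Big)^{1/2},
\]
where the $d_y$ are non-negative integers of mean $r_{x'}=\prod_lr_{x'_l}$.

Write $\psi(s)=\sum_ar_a^s$. The hypothesis gives $s\in[1/2,1)$ with $\psi(s)<|K|$. We can bound the square root by $\sum_yP^{\otimes k_0}(x,y)d_y^s$ and use $\E d_y^s\le r_{x'}^s$, or we can apply Jensen's inequality to it directly. Columns are treated in the same way. Summing gives
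\[
\E\Delta_j\le C\min\Big\{\Big(\frac{\psi(s)}{|K|}\Big)^j,\ b_0^{k_0}\Big(\frac{\psi(1/2)}{|K|}\Big)^j\Big\},\qquad b_0=\sum_a|P(a,\cdot)|_2 .
\]
Some row of $K$ has two positive entries, so $b_0<1$. By dominated convergence $\sum_j\E\Delta_j\le\eps_0/2$ for large $k_0$. Markov's inequality now gives (a).

For (b), assume $g<g'$. Truncate both functions to $[g,g']$, which does not increase the right side, and rescale this interval to $[0,1]$. The equal mixture of the laws of $f$ and $f'$ has mass at least $\pi_{\min}/4$ at each of $0$ and $1$, so its variance is at least $\pi_{\min}^2/16$. The product chain also has absolute gap $\Gamma$. Therefore
\[
\sum_{x,y}P^{\otimes k}(x,y)\big(f(x)-f'(y)\big)^2\ge(\E f-\E f')^2+\Gamma(\Var f+\Var f')\ge\frac{\Gamma\pi_{\min}^2}{8}=8\eps_0 .
\]
Expanding the square shows that replacing $P^{\otimes k}$ by $W_k$ loses at most $4\eps_0$.
\end{proof}

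\subsection{Proof of Theorem \ref{leaves}}

For (a), we have $r_0<1$, so the expected degree is bounded along a line of zeros. By Fatou's lemma the degree along this line has finite lower limit, and the conditional Borel--Cantelli lemma gives $\pr(\Lv)=1$. Starting from a leaf, the expected degree is uniformly bounded along each of the $k$ words of length $k$ containing a single $1$. Appending a zero shows that $\ell_{k+1}\ge ck$. Hence $\kappa>1$.

If $r_0r_1\le1$, at least half of the words $a_1\cdots a_k$ have $\prod r_{a_l}\le1$. Each such word has a cyclic shift in which all suffix products are at most $1$, and after such a shift the expected degree is at most $k+1$. Appending $O(\log k)$ zeros gives $\ell_{k+O(\log k)}\ge c2^k/k$, so $\kappa=2$.

For (b), the forward equations for the expected degree counts show that $\e^{-s}\ell_s$ is the return probability to $1$ of the following chain: from $d$ it jumps to $d+1$ at rate $1+pd$, and to $1+\mathrm{Bin}(d,p)$ at rate $1$. The drift of $\log d$ is at most $p+\log p+o(1)$, which is negative for large $d$. So the chain is positive recurrent by Foster's criterion, as also observed in \cite{DMMT}, and $\kappa=\e$. The degree along the line which always moves to the child is the same chain with upward rate $pd$. It too is positive recurrent, so $\pr(\Lv)=1$. \qed

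\subsection{Proof of Theorem \ref{profile}}

Consider $G_T$, and let $n=T-O(1)$ be an integer. For a function $f$ on the vertices let $\En=\sum_{xy}(f(x)-f(y))^2$, summed over edges. Write $\En_w$ for the part coming from edges which meet descendants of $w$, and $\En_{uv}$ for the part coming from the family of $uv$. For any collection of sites with disjoint sets of descendants, $\sum_w\En_w\le2\En$.

A \emph{comparison tree} is a rooted tree of height $O(n)$ whose terminal nodes are the vertices of $G_T$, with a weight $\omega(z)$ for each non-root node $z$, which satisfies (T1) and (T2) below. Here $z^-$ is the predecessor of $z$, and $B_z$ is the set of terminal nodes at or below $z$.
\begin{description}
\item[(T1)] Every $f$ has an extension $\hat f$ to the tree, taking only values of $f$, such that $\sum_z\omega(z)(\hat f(z)-\hat f(z^-))^2\lesssim\En$.
\item[(T2)] Each non-root node $z$ either is \emph{ordinary}, meaning that $\omega(z)\gtrsim(\vol B_z)^\mu$, or has a \emph{label} $(i,j)$, with $i,j\in\frac12\mathbb Z\cap[0,n]$, such that
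\[
\vol B_z\lesssim M^{n-i},\qquad\omega(z)\gtrsim m^{(n-i-j)_+}.
\]
The number of nodes with label $(i,j)$ is $\lesssim\kappa^iq^j$.
\end{description}
By Markov's inequality and the Borel--Cantelli lemma, it is enough to prove the last bound in expectation.

\begin{prop}\label{tree}
If for each $\eps>0$ there is almost surely a comparison tree for every large $T$, then Theorem \ref{profile}(a) holds.
\end{prop}

\begin{proof}
The Cauchy--Schwarz inequality along paths from the root gives
\[
\sum_x\deg(x)\big(f(x)-\hat f(\mathrm{root})\big)^2\le Cn\sum_z\vol(B_z)\big(\hat f(z)-\hat f(z^-)\big)^2 .
\]
So $1/\lambda_1\lesssim\max_z\vol(B_z)/\omega(z)$. For ordinary nodes this ratio is $\lesssim M^{(1-\mu)n}$. If the label $(i,j)$ occurs then $\kappa^iq^j\gtrsim1$, so $j\le\rho i+O(\eps n)$, and the ratio is $\lesssim M^{n\varphi(1-i/n)}$. Hence $1/\lambda_1\lesssim M^{\theta n}$.

Now let $f$ be the indicator of $S$, where $\vol S=\V_T^x\le\V_T/2$. Consider the nodes with $\hat f(z)\ne\hat f(z^-)$. Their weights sum to $\lesssim|\partial S|$. Their sets $B_z$ cover $S$ or its complement, so their volumes sum to at least $\vol S$. Keep either the ordinary ones or those with one particular label, so that the volumes still sum to $\gtrsim M^{xn}$.

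In the ordinary case, $\mu\le1$ gives $|\partial S|\gtrsim m^{xn}$, which suffices. Otherwise suppose that $M^y$ nodes are kept, with label $(i,j)$. Then $xn\le n-i+y+O(\eps n)$. Also $\kappa^y\le M^y\lesssim\kappa^iq^j$, so $j\le\rho(i-y)+O(\eps n)$. Thus
\[
|\partial S|\gtrsim M^ym^{n-i-j}\gtrsim m^{n-(1+\rho)(i-y)}\gtrsim m^{((1+\rho)x-\rho)n}.
\]
Combine this with $|\partial S|\ge1$, and let $\eps\to0$.
\end{proof}

\begin{prop}\label{rrg}
The reproducing graph with $\chi>0$ almost surely has a comparison tree for every large $n$.
\end{prop}

\begin{proof}
The family of an edge is a $K$-cascade with $K_{11}=1$, $K_{01}=K_{10}=\gamma$ and $K_{00}=\alpha$. Call the edge good if this infinite cascade is good. Given $\F_i$, the edges of $G_i$ are good independently, each with probability at least $p_*$.

For $w\in G_i$, let $g(w)$ be the least median of $x\mapsto f(wx)$ under $\pi^{\otimes(n-i)}$. By Lemma \ref{cascade}, a good edge $uv$ of $G_i$ satisfies
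\begin{equation}\label{good}
m^{n-i}\big(g(u)-g(y)\big)^2\le C\En_{uv}\qquad\text{for }y\in\{v,u0,u1\},
\end{equation}
where only $y=v$ is allowed if $i=n$.

Call $w$ \emph{firm} if $w1^l$ meets a good edge for every $l\ge0$. Since $\deg(w1^l)\ge\deg w+l$, this fails with conditional probability at most $C\e^{-c\deg w}$. Call $w$ \emph{regular} if $w$ and $w0$ are firm and at least $p_*\deg(w)/2$ edges at $w$ are good. Since $\deg(w0)$ dominates $\mathrm{Bin}(\deg w,\gamma)$,
\begin{equation}\label{irregular}
\pr(w\text{ is not regular}\mid\F_i)\le C\e^{-c\deg w}.
\end{equation}

For an edge $uv$ of $G_i$, let $\tau_{uv}$ be the least $j$ such that $u1^j$ and $v1^j$ are firm and are joined by a path of at most three good edges through descendants of $u$ and $v$. We claim that
\begin{equation}\label{stall}
\pr(\tau_{uv}>j\mid\F_i)\le Cq^j.
\end{equation}
To see this, we maintain $Y_j$ internally disjoint paths of length two or three between $u1^j$ and $v1^j$. At each step the edge between these vertices is copied with probability $1-q$, and with the new links this gives a new path. Independently, each existing path gives a new one through the children of its internal vertices with probability at least some $b>0$. (Paths of length three arise only if $\alpha>0$.) A path of age $l$ has thus produced at least $\mathrm{Bin}(l,b)$ others. So for $0<s<1$,
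\[
\E s^{Y_j}\le\prod_{l<j}\big(q+(1-b+bs)^l\big)\le C_sq^j .
\]
Both end vertices have degree at least $Y_j$, so $\pr(\tau_{uv}>j\mid\F_{i+j})\le C\e^{-cY_j}$. This proves \eqref{stall}.

Define $\hat f(w)=g(w1^l)$, with $l$ least such that $w1^l$ is firm or lies in $G_n$. Given $uv$, put $j=\min(\tau_{uv},n-i)$. We can pass from $\hat f(u)$ to $g(u1^j)$ through firm sites, then to $g(v1^j)$ along the good path, and then back to $\hat f(v)$. If $i+j=n$ we use the edge itself in place of the path. The bounds on the successive differences from \eqref{good} form geometric series, so
\begin{equation}\label{edge}
m^{(n-i-\tau_{uv})_+}\big(\hat f(u)-\hat f(v)\big)^2\le C(\En_u+\En_v).
\end{equation}

For $w\in G_i$ with $i<n$, let $\tau_w$ be the value of $\tau$ for the link $\{w0,w1\}$. Put $\omega_w=m^{n-i}\deg w$ if $w$ is regular, and $\omega_w=m^{(n-i-\tau_w)_+}$ otherwise. Then
\begin{equation}\label{local}
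\omega_w\big(\hat f(wa)-\hat f(w)\big)^2\le C\En_w\qquad(a=0,1).
\end{equation}
For regular $w$, sum \eqref{good} over the good edges at $w$. Otherwise use \eqref{edge}, noting that $\hat f(w)=\hat f(w1)$ unless $w$ is firm, in which case \eqref{good} applies.

Take the tree of sites, with $\omega(wa)=\omega_w$. Add a root above $G_0$, give it the value of $\hat f$ at a fixed vertex of $G_0$, and put $\omega(z)=m^n$ for $z\in G_0$. By \eqref{edge}, for some finite random $C_0$ not depending on $n$ or $f$,
\begin{equation}\label{root}
m^n\big(\hat f(z)-\hat f(\mathrm{root})\big)^2\le C_0\En\qquad(z\in G_0).
\end{equation}
Summing \eqref{local} and \eqref{root} gives (T1).

By Lemma \ref{growth}, the vertices of $G_0$ and the successors of regular sites are ordinary. Give the successors of any other $w\in G_i$ the label $(i,\min(\tau_w,n))$. By \eqref{irregular}, w.o.p.\ all such $w$ have degree at most $n^2$. Now (T2) follows from \eqref{stall} and Lemmas \ref{growth} and \ref{low}.
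\end{proof}

The duplication graph needs more care, since the genealogy is irregular and a vertex may go for a long time without children.

\begin{prop}\label{dd}
The duplication graph with $p\ge1/\e$ almost surely has a comparison tree for every large $T$.
\end{prop}

\begin{proof}
\emph{Step 1: regular subtrees.} We adapt a device of Chayes, Chayes and Durrett \cite{CCD}. The expected number of descendants of depth $h_0$ after time $L_0$ is $\Lambda=L_0^{h_0}/h_0!$. Choose large integers with $h_0/L_0$ slightly below $p$. Since $p\le\e p^2$, Stirling's formula lets us arrange that $\Lambda p^{h_0}\ge2\e^{(p-\eps)L_0}$ and $\Lambda p^{2h_0}\ge4$. For a large fixed $k$ put $L=kL_0$, $h=kh_0$ and $R=\lceil(\Lambda/2)^k\rceil$. Then
\begin{equation}\label{R}
Rp^h\ge\e^{(p-\eps)L},\qquad Rp^{2h}\ge2.
\end{equation}

Let $n$ be the multiple of $L$ with $n\le T<n+L$. In this proof sites are taken only at times $0,L,\dots,n$. All sites at time $n$ are called \emph{nice}. A site at time $t<n$ is nice if it has at least $R$ nice descendants of depth $h$ at time $t+L$, and the oldest $R$ of these are its \emph{selected successors}.

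Niceness depends only on the genealogy below the site, and has probability at least $c$. Indeed, the descendants which gain depth $h_0$ in every period of length $L_0$ form a Galton--Watson process of mean $\Lambda$ and finite variance. The probability that its $k$th generation exceeds $(3\Lambda/4)^k$ tends to some $s_0>0$. For large $k$, the lower bound $s_0/2$ therefore propagates backwards from time $n$.

For nice $x$, let $\T_x(t')$ be the set of its iterated selected successors at time $t'$. Let $g(x)$ be the least median of $f$ under the uniform measure on $\T_x(n)$. Given the genealogy, an edge between nice sites generates a $K$-cascade between their subtrees, where $K$ is the $R\times R$ matrix with all entries $p^{2h}$. By \eqref{R}, Lemma \ref{cascade} applies, $|K|\ge R$, and $|K|^{(n-t)/L}\gtrsim m^{n-t}$. Call such an edge good if its cascade is good.

We claim that w.o.p.\ every nice $x$ with $\deg x\ge n^2$ satisfies, for all $f$ and $t'$,
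\begin{equation}\label{poincare}
m^{n-t'}\sum_{y\in\T_x(t')}\big(g(y)-g(x)\big)^2\lesssim\frac{\En_x}{\deg x}.
\end{equation}
W.o.p.\ $x$ has at least $c\deg x$ nice neighbours. If a nice site has $d\ge cn^2$ nice neighbours, then w.o.p.\ each of its selected successors has at least $d$. This is because, given the genealogy, that number dominates a sum of $d$ independent variables in $[0,R]$ of mean at least $2$. So w.o.p.\ every site of the subtree meets at least $c\deg x$ good edges. By Lemma \ref{cascade}(b), for $s<n$,
\[
|K|^{(n-s)/L}\sum_{y\in\T_x(s)}\max_{y'}\big(g(y)-g(y')\big)^2\le\frac{C\En_x}{\deg x},
\]
where $y'$ ranges over the selected successors of $y$. Each site of $\T_x(s)$ lies above $R^{(t'-s)/L}\le|K|^{(t'-s)/L}$ sites of $\T_x(t')$. The Cauchy--Schwarz inequality gives \eqref{poincare}.

\emph{Step 2: common neighbours.} Put $D=\e^{\eps n}$ and $n'=n/\sqrt{\log n}$. Let $t^+$ be the first multiple of $L$ at or after $t+\sqrt n$, or $n$ if that is smaller. Put
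\[
\En^*_u=\En_u+\sum_{x\sim u}\frac{\En_x}{\deg x},
\]
so that $\sum_u\En_u^*\le4\En$ over the sites at any one time.

We claim that the following holds w.o.p. Let $u,v$ be sites at time $t$, possibly equal, with $Y\ge D$ common neighbours. Let $a,b$ be nice descendants of $u,v$ respectively, of depth at most $2n'$, at times $t_a,t_b\in[t^+,t']$. Then for all $f$,
\begin{equation}\label{compare}
Ym^{n-(t+t')/2}\big(g(a)-g(b)\big)^2\lesssim\En^*_u+\En^*_v.
\end{equation}

For a common neighbour $x$, let $x^+$ be the same vertex at time $t^+$. Call $x$ \emph{usable} if $t^+=n$, or if $x^+$ is nice and adjacent to at least $n^2$ descendants of $x$. Given $\F_t$ these events are independent and have probability at least $c$, so w.o.p.\ at least $cY$ of them occur. In both cases \eqref{poincare} holds for $x^+$.

Condition now on the genealogy and on the coins within the descendants of each $x$. For usable $x$, let $N_a(x)$ count the good edges from $a$ to $\T_{x^+}(t_a)$, and put $l=(t_a-t^+)/L$. Then $\E N_a(x)\ge p_*p^{2n'}(Rp^h)^l$. Suppose two sites of $\T_{x^+}(t_a)$ have their last common ancestor $j\ge1$ levels back. Joining the second to $a$ needs at least $h(j-1)$ coins which are not needed for the first. Hence
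\[
\E N_a(x)^2\le(Rp^h)^l\Big(1+\sum_{j=1}^lR^jp^{h(j-1)}\Big)\le C(Rp^h)^{2l}.
\]
By the Paley--Zygmund inequality and \eqref{R}, $N_a(x)\gtrsim\e^{p(t_a-t)}$ with probability at least $\e^{-o(n)}$. By Harris's inequality, this and the corresponding event for $b$ hold together with probability at least $\e^{-o(n)}$. Different $x$ use different coins. So w.o.p.\ both hold for all $x$ in some set $X$ of size at least $Y\e^{-o(n)}$.

Apply Lemma \ref{cascade}(b) to each edge $ay$ counted by $N_a(x)$, and \eqref{poincare} to $g(y)-g(x^+)$. As $\e^p=m^{1/2}$, we obtain
\[
m^{n-(t+t_a)/2}\sum_{x\in X}\big(g(a)-g(x^+)\big)^2\lesssim\En_u^* .
\]
Adding the same bound for $b$ proves \eqref{compare}.

\emph{Step 3: representatives.} For $w$ at time $t$, let $w^\circ$ be its earliest nice descendant at a time at least $t^+$. Call a site \emph{high} if it has degree at least $D$ or is at time $n$. Let $w^*$ be the earliest high descendant of $w$, which may be $w$ itself. Break ties by age. The following hold w.o.p.
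\begin{description}
\item[(i)] At the time of $w^\circ$, the site $w$ has at most $\e^{2\sqrt n}$ descendants. This follows from Lemma \ref{growth}(b), since whenever it has $n^2$ descendants one of them is nice.
\item[(ii)] While a site has at most $\e^{2\sqrt n}$ descendants, all have depth at most $n'$. This is because a random recursive tree on $N$ vertices has on average at most $(1+\log N)^j/j!$ vertices of depth $j$. Similarly, the whole genealogical tree has diameter at most $n^2$.
\item[(iii)] At the time of $w^*$, the site $w$ has $\lesssim1$ descendants. Indeed, once it has $n^2$ descendants, each of these independently has probability at least $1/2$ of being adjacent to $D$ of its own descendants after a further time $2\eps n/p$.
\end{description}
Also, if $z$ at time $t$ has $\lesssim1$ descendants at time $t'$, then Lemma \ref{growth}(b) shows that its set $B_z$ of descendants in $G_T$ satisfies
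\begin{equation}\label{frozen}
\vol B_z\lesssim(1+\deg z)\e^{p(t'-t)}M^{n-t'}\le(1+\deg z)M^{n-(t+t')/2}.
\end{equation}

\emph{Step 4: the tree.} Take the tree of sites, with $\hat f(w)=g((w^*)^\circ)$. Let $z$ be a site at time $t$, and $w=z^-$. Note that $\deg z\lesssim1+\deg w$.

Suppose $w$ and $z$ are both high. Let $t'$ be the time of $z^\circ$; the time of $w^\circ$ is no later. Put $\omega(z)=m^{n-(t+t')/2}\deg w$. Then \eqref{compare} with $u=v=w$ gives $\omega(z)(\hat f(z)-\hat f(w))^2\lesssim\En_w^*$. By (i) and \eqref{frozen}, $z$ is ordinary.

Otherwise $\deg z\lesssim1$. Let $t_1$ be the time of $z^*$; the time of $w^*$ is no later. Let $u_0,\dots,u_r$ be the path of links from the vertex of $w^*$ to that of $z^*$, so that $r\le n^2$. Let $t_2\ge t_1$ be the first multiple of $L$ at which each consecutive pair on this path has at least $D$ common neighbours, or $n$ if that is smaller. Regard the $u_l$ as sites at time $t_2$, and let $t_3$ be the latest of the times of the $u_l^\circ$. Put $\omega(z)=m^{n-(t_2+t_3)/2}$.

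Apply \eqref{compare} to consecutive terms of the sequence
\[
(w^*)^\circ,\ u_0^\circ,\ u_1^\circ,\ \dots,\ u_r^\circ,\ (z^*)^\circ .
\]
The first step uses $u=v=w^*$ and the last uses $u=v=z^*$; each is trivial if that site is at time $n$. If $t_2=n$, use the links themselves for the other steps. This bounds $\omega(z)(\hat f(z)-\hat f(w))^2$, up to $\lesssim$, by the sum of $\En^*_u$ over the sites $u$ at or below $w$. Each $u$ occurs for only polynomially many $z$, so (T1) holds for the nodes considered so far.

Give $z$ the label
\[
i=\frac{t+t_1}2,\qquad j=\frac{t_1-t}2+(t_2-t_1)+\frac{t_3-t_2}2 .
\]
Then $\omega(z)=m^{n-i-j}$, and $\vol B_z\lesssim M^{n-i}$ by (iii) and \eqref{frozen}. We count the nodes with given $t,t_1,t_2,t_3$ for which (i)--(iii) hold, conditioning successively on $\F_t$, $\F_{t_1}$ and $\F_{t_2}$.
\begin{itemize}
\item The expected number of choices of $z$ is $\lesssim\kappa^t$, by Lemma \ref{low}.
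\item The number of descendants of $z$ at time $t_1$ is geometric, so it is $\lesssim1$ with probability $\lesssim\e^{-(t_1-t)}$.
\item The number $Y$ of common neighbours of two adjacent vertices increases at rate $2p+p^2Y$. Started from zero, it equals $y$ after time $s$ with probability $\binom{y+2/p-1}{y}\e^{-2ps}(1-\e^{-p^2s})^y$. So the value $t_2$ has probability $\lesssim q^{t_2-t_1}$.
\item By (i), some $u_l$ has $\lesssim1$ descendants at time $t_3$. This has probability $\lesssim\e^{-(t_3-t_2)}$.
\end{itemize}
Since $\e^{-1}\le q^{1/2}$, the product is $\lesssim\kappa^iq^j$, as (T2) requires. These counts depend on $n$ but not on $T$.

Finally, attach each vertex $z$ of $G_T$ as a terminal node below its ancestor $w$ at time $n$, where $\hat f(w)=f(w)$. There are $O(n^2)$ such $z$ for each $w$, all of depth at most $n'$. If $\deg w<D$, put $\omega(z)=1$ and use the path of links from $w$ to $z$. Otherwise w.o.p.\ $z$ is adjacent to at least $p^{n'}\deg(w)/2$ neighbours of $w$; put $\omega(z)=\deg w$ and use these paths of length two. In both cases $z$ is ordinary and (T1) is preserved.
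\end{proof}

It remains to construct the whiskers. This needs no assumption on $\chi$ or $p$.

\begin{prop}\label{whisk}
If $\kappa>1$ then, almost surely on $\Lv$, there are sets as in Theorem \ref{profile}(b) with $\Phi(S_t)\le\V_t^{-\varphi(x)+o(1)}$.
\end{prop}

\begin{proof}
Call $uv$ \emph{pendant} if $v$ is a leaf. The degrees of the descendants of $v$ depend only on the evolution within the descendants of $\{u,v\}$, so vertex-disjoint pendant edges evolve independently. In one unit of time a leaf produces, with probability at least $c$, a pendant edge with both ends among its descendants. Thus each pendant edge starts a Galton--Watson process of vertex-disjoint pendant edges, with generations of length $k+1$, finite variance, and mean at least $c\ell_k$.

Take $k$ large. Whenever $G_n$ has a leaf, the conditional probability is then at least $c$ that $G_i$ has at least $\kappa^i\e^{-\eps i}$ vertex-disjoint pendant edges for all large integers $i$. By L\'evy's zero--one law this holds almost surely on $\Lv$.

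Fix $x<1$. Put $i=\lfloor(1-x)n\rfloor-2$ and $j=\lfloor(\rho-2\eps/\log(1/q))i\rfloor$. With probability at least $cq^j$, a pendant edge of $G_i$ is not copied for time $j$, and its leaf has a child by time $i+1$ whose descendants span $cM^{n-i}$ edges at time $n$. Since $\kappa^i\e^{-\eps i}q^j\ge\e^{\eps i}$, w.o.p.\ this happens for one of our pendant edges.

For $n\le t<n+1$, let $S_t$ be the set of descendants of that leaf. It is connected. By Lemma \ref{growth}, $\vol S_t=M^{xn+o(n)}$ and $|\partial S_t|\le\e^{o(n)}m^{(n-i-j)_+}$. Moreover $|\partial S_t|=1$ if $i+j>n$. A diagonal argument over $\eps$ and rational $x$ finishes the proof.
\end{proof}

\textit{Proof of Theorem \ref{profile}.} Part (a) follows from Propositions \ref{tree}, \ref{rrg} and \ref{dd}, and then (b) follows from Proposition \ref{whisk}. For (c), we use Cheeger's inequalities $\Phi_*^2/2\le\lambda_1\le2\Phi_*$, where $\Phi_*$ is the Cheeger constant, and the bounds
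\[
(2/\lambda_1-1)\log2\le t_{\rm mix}\le\lceil(2/\lambda_1)\log(4\V_t)\rceil;
\]
see Chapters 12 and 13 of \cite{LP}. If $\kappa>1$, these combine with (a) and (b). If $\kappa=1$, then Theorem \ref{leaves} forces $m\ge\nu$, so $\theta=0$ and (a) suffices. \qed

\subsection{Proofs of Theorems \ref{core} and \ref{further}}

\begin{prop}\label{large}
Suppose $m>\nu$. Almost surely, for each $\eta>0$ there is $c>0$ such that $\Phi(S)\ge2c$ whenever $T$ is large and $\eta\V_T\le\vol S\le\V_T/2$.
\end{prop}

\begin{proof}
\emph{The reproducing graph.} Here $\V_n$ is of order $m^n$, by Theorem 3(a) of \cite{J}. For $w\in G_i$, let $U(w)$ be the supremum over $n\ge i$ of $m^{i-n}\vol B_w$. It is at most the sum of $Z^*$ over the edges at $w$, plus the sum over $l\ge1$ of $2m^{-l}Z^*$ over the $2^{l-1}$ links born below $w$ at time $i+l$. As $m>2$, Lemma \ref{growth}(a) and Jensen's inequality give $\E[\e^{cU(w)}\mid\F_i]\le\e^{C\deg w}$.

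Call $w$ \emph{bad} if it is not regular or if $U(w)>C_1\deg w$, for a large constant $C_1$. By \eqref{irregular} and the Cauchy--Schwarz inequality,
\begin{equation}\label{bad}
\pr(w\text{ is bad}\mid\F_i)\le C\e^{-c\deg w},\qquad\E\big[U(w)1_{\{w\text{ is bad}\}}\mid\F_i\big]\le C.
\end{equation}
Since $\sum_i(2/m)^i<\infty$, the sum of $m^{-i}U(w)$ over all bad sites is almost surely finite. So for some $i_0$, the sets $B_w$ of bad sites after time $i_0$ have total volume at most $\eta\V_n/2$, for every $n$. All other sites satisfy $\vol B_w\le C_2\omega_w$, with a random $C_2$ not depending on $n$.

Let $f$ be the indicator of $S$. If $\hat f$ is not constant on $G_0$, use \eqref{root}. Otherwise take the first site $w$ on each line of descent for which $\hat f(wa)\ne\hat f(w)$ for some $a$. These sets $B_w$ are disjoint, and cover $S$ or its complement. By \eqref{local},
\begin{equation}\label{cover}
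\vol S\le\sum_w\vol B_w,\qquad\sum_w\omega_w\le2C|\partial S|.
\end{equation}
Hence $\vol S\le\eta\V_n/2+2CC_2|\partial S|$, as required.

\emph{The duplication graph.} We transfer Theorem \ref{profile}(a) from one fixed time to all later times. Put $n=\lceil T\rceil$, and regard $G_T$, with vertex set $V$, as an induced subgraph of $G_n$. For integers $t\le n$, sites $x\in G_t$ and sets $S,S'\subseteq V$, let
\[
a_t^S(x)=\e^{-p(n-t)}\sum_yp^{\mathrm{depth}(y)},\qquad
X_t(S,S')=m^{-t}\sum_{x,x'}A_t(x,x')a_t^S(x)a_t^{S'}(x').
\]
Here $y$ ranges over the descendants of $x$ in $S$, and $A_t$ is the adjacency matrix. Thus $m^nX_n(S,V)=\vol S$ and $m^nX_n(S,V\setminus S)=|\partial S|$.

The sum of $\e^{-ps}p^{\mathrm{depth}(y)}$ over the descendants after time $s$ is a positive martingale. It is bounded in every $L^k$, being a conditional expectation of a normalised Yule process of rate $p$. So almost surely $a_t^V(x)\le\e^{o(t)}$, uniformly in $x$ and $T$.

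The infimum of this martingale exceeds $c$ with probability at least $c$. Considering the children born during the first $s$ units of time shows that it is less than $c\e^{-ps}$ with probability at most $\e^{-cs}$. Call $x\in G_t$ \emph{light} if $\inf_{T\ge t}a_t^V(x)<\e^{-\eps t}$. By Markov's inequality and the Borel--Cantelli lemma, there is $\eps_1>0$ such that the light vertices have volume at most $\e^{-\eps_1t}\V_t$ for all large $t$.

For $y,y'\in G_{t+1}$ with ancestors $x,x'\in G_t$, put $\bar A(y,y')=A_t(x,x')p^{\mathrm{depth}(y)+\mathrm{depth}(y')}$. Then $|X_{t+1}-X_t|\le\e^{o(t)}m^{-t}\|A_{t+1}-\bar A\|$. Condition on $\F_t$ and the genealogy, and let $N$ be the number of vertices of $G_{t+1}$. In any sum defining this cut norm, the edges of $G_t$ contribute independent centred terms of size $O(t^4)$, and pairs with the same ancestor contribute $O(t^2N)$. Hoeffding's inequality and a union bound over $4^N$ sums give $\|A_{t+1}-\bar A\|\le t^C(\sqrt{N\V_t}+N)$ for all large $t$. As $p>1/2$, there is therefore $\delta=\delta(p)>0$ such that
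\begin{equation}\label{transfer}
|X_n(S,S')-X_t(S,S')|\le\e^{-\delta t}
\end{equation}
for all large $t$, all $T\ge t$, and all $S,S'$.

Take $\eps<\delta/3$. Discarding light vertices gives $\e^{-3\eps t}\le X_t(V,V)\le\e^{o(t)}$. So \eqref{transfer}, for one large $t$, shows that $\V_T$ is of order $m^T$. Hence for $S$ as in the proposition, $X_t(S,V)$ and $X_t(V\setminus S,V)$ exceed some $c_1>0$ for all large $t$, uniformly in $T\ge t$ and $S$.

Let $Q=\{x\in G_t:a_t^S(x)\ge a_t^V(x)/2\}$, and take $\eps_2$ much smaller than $\eps$ and $\eps_1$. If $\vol Q\le\e^{-\eps_2t}\V_t$, the terms with $x'\in Q$ contribute $o(1)$ to $X_t(S,V)$. The remaining terms give $X_t(S,V\setminus S)\ge c_1/4$. The same bound holds if the complement of $Q$ is this small. Otherwise Theorem \ref{profile}(a) gives $|\partial Q|\ge\e^{-O(\eps_2t)}\V_t$, and at least half of these edges avoid light vertices. In every case $X_t(S,V\setminus S)\ge\e^{-3\eps t}$. Fix one large $t$ and apply \eqref{transfer}.
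\end{proof}

\textit{Proof of Theorem \ref{core}.} We remove a maximal set of small conductance, as in \cite{KLVZ}. Take $\eta<1/4$ and $c$ as in Proposition \ref{large}. Let $S$, possibly empty, be maximal subject to $\vol S\le\V_T/2$ and $|\partial S|\le c\vol S$. Then $\vol S<\eta\V_T$, so deleting $S$ removes a proportion at most $2\eta$ of the edges.

Let $A$ be non-empty and disjoint from $S$, with $\vol A\le\V_T/2$. If $\vol(A\cup S)\le\V_T/2$, then by maximality the boundary of $A$ in $G_T-S$ has size at least $|\partial(A\cup S)|-|\partial S|>c\vol A$. Otherwise $\vol A\ge\eta\V_T>\vol S$, and this boundary has size at least $|\partial A|-|\partial S|\ge c\vol A$. Volumes only decrease in $G_T-S$, so its Cheeger constant is at least $c$. \qed

\medskip
\textit{Proof of Theorem \ref{further}(a).} On $\Lv$, for each $k$ it happens infinitely often that a pendant edge is not copied for $k$ steps. This gives a set of $2^k$ vertices with one boundary edge, so $\inf\lambda_1=0$.

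Since $r_0,r_1>1$, we can choose $s>1$ with $\psi(-s)<1/2$. By \eqref{neg} there is $d_0$ such that $\Theta_n=\sum_{w\in G_n}\deg(w)^{-s}$ satisfies $\E[\Theta_{n+1}\mid\F_n]\le\Theta_n/2$ whenever all degrees in $G_n$ exceed $d_0$. Let $A_{k,n}$ be the event that they do so at all times from $k$ to $n$. Then $\sum_n\E[\Theta_n1_{A_{k,n}}]<\infty$. By \eqref{bad}, there are only finitely many bad sites on $\bigcap_nA_{k,n}$.

If $\Lv$ fails, the conditional Borel--Cantelli lemma shows that the minimum degree tends to infinity, so $\bigcap_nA_{k,n}$ occurs for some $k$. Then $\vol B_w\le C_2\omega_w$ for all sites. Now \eqref{root} and \eqref{cover} bound the Cheeger constant below, and hence also $\lambda_1$.

Finally, with positive probability every possible edge is created up to time $k$. Then all degrees are at least $2^k$, and $\Theta_k<d_0^{-s}/2$ if $k$ is large. By the maximal inequality for supermartingales, with conditional probability at least $1/2$ no later degree is at most $d_0$. So $\pr(\Lv)<1$. \qed

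\medskip
\textit{Proof of Theorem \ref{further}(b).} As $\psi'(1)=\chi<0$, we have $m<2$, and there is $s\in(0,1]$ with $m_1=\psi(1+s)<m$. Colour one vertex of $G_0$ red and the others blue, and let descendants inherit colours. Let $J$ be the number of edges between the two colours, $k_u$ the number of them at $u$, and $H=\sum_uk_u\deg(u)^s$.

Each edge at $u$ gives at most two edges at $ua$, with mean $r_a$, independently of the others. So Jensen's inequality gives
\[
\E\big[k_{ua}\deg(ua)^s\mid\F_n\big]\le k_ur_a(3+r_a\deg u)^s.
\]
After two steps, the conditional means of $J$ and $H$ are therefore $m^2J$ and at most $m_1^2H+C_3J$, for a constant $C_3$. Fix $d_0$ with $d_0^s\ge2C_3/(m^2-m_1^2)$.

From some time $n_0$ on, improve the colouring every two steps as follows. For each $u$ with $\deg u\le d_0$ and $k_u\ge1$, choose a neighbour $v$ of the other colour. With probability at least $c$, the neighbours of $u10$ are exactly $u11$, $v11$ and $v01$. In that case change the colour of $u10$. The changed vertices are pairwise non-adjacent, so each change lowers $J$ by one, and it raises $H$ by at most a constant. If $H\le d_0^sJ$ then there are at least $J/d_0$ eligible vertices $u$, because $\sum_uk_u=2J$.

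Let $\Psi=J+\delta H$. For small $\delta>0$ we obtain
\[
\E[\Psi_{n+2}\mid\F_n]\le m^2\Psi_n-\delta(m^2-m_1^2)H+\delta C_3J-cJ1_{\{H\le d_0^sJ\}}\le(m^2-c')\Psi_n
\]
with $c'>0$, by treating $H\le d_0^sJ$ and $H>d_0^sJ$ separately. Hence $J_n=O(m_0^n)$ almost surely, for some $m_0<m$ not depending on $n_0$.

At most $2J_n$ vertices change colour at time $n+2$, and $\E J_n\le J_0m^n$. So the total variation of the proportion of red vertices has expectation $O((m/2)^{n_0})$. Almost surely, for some $n_0$, both colours therefore keep a positive proportion of the vertices. Since $\V_n=O(2^n)$ by Theorem 3(b) of \cite{J}, both have volume of order $\V_n$. Theorem \ref{profile}(a) would require such a cut to have $m^{n-o(n)}$ edges. \qed

\end{document}
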